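\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Level sets and reverse hypercontractivity]{Level sets, log-Sobolev inequalities and reverse hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mossel, Oleszkiewicz and Sen proved that the $p$-log-Sobolev inequalities of a reversible Markov semigroup are ordered for $p\in[0,2]$, and deduced that the modified log-Sobolev inequality implies reverse hypercontractivity. We give a short proof of both theorems, with the same constants. Decomposing a function into its level sets writes the $p$-th Dirichlet form as an integral of hyperbolic cosines against a nonnegative kernel which does not depend on $p$. The ordering is then the monotonicity of $\cosh$.

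The formula holds for negative $p$ too, so reverse hypercontractivity follows from one differentiation, without duality. We also derive the sharper bounds for $L=\Id-\E$ and its tensor products from the inequality between arithmetic and geometric means.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Markov semigroup $(T_t)_{t\ge0}$ is reverse hypercontractive if, for $q<p<1$ and large enough $t$, every positive function satisfies $\|T_tf\|_q\ge\|f\|_p$. Borell \cite{Bor} established this for the symmetric two-point space. Bakry \cite{Bak} related the property to log-Sobolev inequalities with exponents below $1$, in the way that Gross \cite{Gro} had related hypercontractivity to exponents above $1$.

The main theorem of Mossel, Oleszkiewicz and Sen \cite{MOS} says that these inequalities, suitably normalized, become stronger as the exponent increases from $0$ to $2$. It follows that the modified log-Sobolev inequality alone gives reverse hypercontractivity. In particular, on product spaces there are bounds which do not depend on the underlying measure.

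This note gives simpler proofs of these results. We first state them, and then explain in Subsection~\ref{earlier} what is borrowed and which steps have been removed. The proofs use no result from the literature.

\subsection{General setup}
We work in the setting of \cite{MOS}, and quote that paper by the numbering of its arXiv version. Thus $(\Omega,\mu)$ is a finite probability space with full support, and $\E$ is the expectation with respect to $\mu$. For $f>0$ put $\Ent(f)=\E f\log f-\E f\log\E f\ge0$, and
\[
\|f\|_p=(\E f^p)^{1/p}\quad(p\ne0),\qquad \|f\|_0=\exp(\E\log f).
\]
For $p\neq1$ we write $p'=p/(p-1)$.

The generator $L$ is a self-adjoint operator on $L^2(\mu)$ which satisfies $L1=0$ and the \emph{maximum principle}: $Lf(\omega)\ge0$ whenever $f$ attains its maximum at $\omega$. Its Dirichlet form $\e(f,g)=\E(fLg)$ is bilinear and symmetric, and vanishes if either argument is constant. The semigroup $T_t=e^{-tL}$ preserves strict positivity, because the matrix $a\Id-L$ has nonnegative entries for large $a$.

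The generator $\Id-\E$ is called \emph{simple}. A tensor product of simple semigroups acts on a product probability space and has generator $\sum_{i=1}^n(\Id-\E_i)$, where $\E_i$ averages over the $i$-th coordinate.

\subsection{Log-Sobolev inequalities}
We keep the normalization of \cite{MOS}.

\begin{definition}\label{def}
Let $p\in\R$ and $C>0$. The semigroup satisfies \emph{$p$-logSob with constant $C$} if for all $f>0$
\begin{align*}
\Ent(f^p)&\le\frac{Cp^2}{4(p-1)}\,\e(f^{p-1},f) &&\text{when } p\ne0,1,\\
\Ent(f)&\le\frac C4\,\e(f,\log f) &&\text{when } p=1,\\
\Var(\log f)&\le-\frac C2\,\e(f,1/f) &&\text{when } p=0.
\end{align*}
\end{definition}

Since the left-hand sides are nonnegative, each inequality remains true when $C$ is increased. Set
\[
\lambda(p)=\Big|\frac1p-\frac12\Big|\quad(p\neq0),\qquad\lambda(0)=\infty.
\]
This single parameter orders the whole family.

\begin{theorem}\label{monotone}
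Let $p,q\in\R$ satisfy $\lambda(p)\le\lambda(q)$. Then $p$-logSob with constant $C$ implies $q$-logSob with constant $C$. In particular, the implication holds when $0\le q\le p\le2$, and when $q\le1\le p$.
\end{theorem}

The case $0\le q\le p\le 2$ is the main theorem of \cite{MOS} (Theorem~1.7 there). As $\lambda(p')=\lambda(p)$, the statement also contains the invariance under conjugation \cite[Lemma~3.2]{MOS}.

\subsection{Reverse hypercontractive estimates}
The next statement is \cite[Theorem~1.10]{MOS}.

\begin{theorem}\label{reverse}
Suppose that $r$-logSob holds with constant $C$ for some $r\ge1$. If $q<p<1$ and $t\ge\frac C4\log\frac{1-q}{1-p}$, then $\|T_tf\|_q\ge\|f\|_p$ for all $f>0$.
\end{theorem}

For simple semigroups the time can be shortened. Put
\[
\kappa(s)=\frac{\max(1,1-s)}{2-s}<1\qquad(s<1).
\]

\begin{theorem}\label{simple}
Let $(T_t)_{t\ge0}$ be a simple semigroup or a tensor product of simple semigroups. If $q<p<1$ and $t\ge\int_q^p\frac{\kappa(s)}{1-s}\,ds$, then $\|T_tf\|_q\ge\|f\|_p$ for all $f>0$.
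\end{theorem}

The integral equals $\log\frac{2-q}{2-p}$ if $p\le0$, and $\log\frac{(1-q)(2-p)}{(1-p)(2-q)}$ if $q\ge0$. It is always less than $\log\frac{1-q}{1-p}$. So Theorem~\ref{simple} contains Corollary~1.11 and Theorem~1.12 of \cite{MOS}.

\subsection{Relation to earlier proofs}\label{earlier}
Theorem~\ref{monotone} rests on a comparison of Dirichlet forms which extends the inequality of Stroock and Varopoulos \cite{Str,Var}. In \cite[Section~2]{MOS} the form is expanded over pairs of points of $\Omega$. One lemma reduces the comparison to an inequality in two real variables, and a second lemma reduces that to the sign of a mixed derivative. The exponent $1$ is handled separately. A shorter variant, sketched in \cite[Remark~2.6]{MOS}, combines the same expansion with an integral formula for $(b^u-a^u)/u$ and two uses of H\"older's inequality to obtain log-convexity. Beigi, Datta and Rouz\'e \cite{BDR} give two proofs of a noncommutative version.

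We do not expand over pairs of points, and there is no two-point inequality to prove. We apply bilinearity to the level sets of the function, and obtain an identity from which the comparison can be read off for all nonzero exponents, including $1$. For $L=\Id-\E$ this use of level sets is Hoeffding's covariance identity \cite{Hoe}, in the form given by Cuadras \cite{Cua}; see \cite{BD} for a survey. The symmetrized weight in our identity is the expression that \cite{MOS} meets as a mixed derivative. It also appears in a double-integral proof of the classical two-point inequality \cite[Lemma~2.1]{GK}. Our contribution is to carry out the integration on the Dirichlet form itself, where the required sign is just the maximum principle.

For Theorem~\ref{reverse}, the proof in \cite{MOS} treats positive exponents first. It reaches negative ones through reverse H\"older duality, joins the two ranges at $0$, and uses a reverse contraction lemma for larger times. We need none of these steps. What remains is Gross's differentiation of the norm \cite{Gro}, as extended by Bakry \cite{Bak}. A version with a variable constant, like our Lemma~\ref{flow}, is also stated for quantum semigroups in \cite[Section~4]{Wu}.

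For Theorem~\ref{simple}, \cite[Section~7]{MOS} estimates $T_t$ at a fixed time by a pointwise comparison of two functions, and then uses duality and the reverse Minkowski inequality. We borrow the idea of a pointwise comparison but apply it to the generator, where it reduces to the inequality between arithmetic and geometric means.

\section{Comparison of Dirichlet forms}

For $g>0$ define
\[
D_p(g)=pp'\,\e(g^{1/p},g^{1/p'})\quad(p\ne0,1),\qquad D_1(g)=\e(g,\log g).
\]

\begin{lemma}\label{level}
Let $g>0$, $I=[\min g,\max g]$, and $K(s,t)=\e(\1_{\{g>s\}},\1_{\{g>t\}})$. Then $K\ge0$, and for every real $p\ne0$
\begin{equation}\label{cosh}
D_p(g)=\int_I\int_I\cosh\Big(\lambda(p)\log\frac st\Big)\,\frac{K(s,t)}{\sqrt{st}}\,ds\,dt.
\end{equation}
\end{lemma}

\begin{proof}
If $A\subseteq B$, then $\1_B$ attains its maximum at every point of $A$, so $\e(\1_A,\1_B)=\E(\1_AL\1_B)\ge0$. The level sets of $g$ are nested and $\e$ is symmetric. Hence $K$ is a nonnegative symmetric step function.

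For smooth $\varphi$ we have $\varphi(g)=\varphi(\min g)+\int_I\varphi'(s)\1_{\{g>s\}}\,ds$. By bilinearity,
\[
\e(\varphi(g),\psi(g))=\int_I\int_I\varphi'(s)\psi'(t)K(s,t)\,ds\,dt.
\]
By its definition, $D_p(g)$ is of this form with $\varphi'(s)=s^{1/p-1}$ and $\psi'(t)=t^{-1/p}$, whether or not $p=1$. Thus
\[
\varphi'(s)\psi'(t)=\frac{(s/t)^{1/p-1/2}}{\sqrt{st}}.
\]
Averaging over the exchange of $s$ and $t$ gives \eqref{cosh}.
\end{proof}

\section{Logarithmic Sobolev inequalities}

\begin{proof}[Proof of Theorem~\ref{monotone}]
For $p\ne0$, the substitution $g=f^p$ turns $p$-logSob into
\[
\Ent(g)\le\frac C4D_p(g)\qquad\text{for all }g>0.
\]
By \eqref{cosh}, $\lambda(p)\le\lambda(q)$ implies $D_p(g)\le D_q(g)$. This proves the theorem when $p,q\ne0$.

If $p=0$, then $q=0$ and there is nothing to prove. If $q=0\ne p$, we have just shown that
\[
\frac{\Ent(f^s)}{s^2}\le\frac{C}{4(s-1)}\,\e(f^{s-1},f)
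\]
for all small $s\ne0$. Taylor expansion gives $\Ent(f^s)=\frac{s^2}2\Var(\log f)+O(s^3)$, so letting $s\to0$ yields $0$-logSob.

The two special cases follow because $\lambda$ decreases on $[0,2]$, and because $\lambda(p)\le\frac12\le\lambda(q)$ when $q\le1\le p$.
\end{proof}

\section{Reverse hypercontractivity: general results}

We run Gross's argument over the whole interval of exponents at once.

\begin{lemma}\label{flow}
Let $q<p<1$ and let $c:[q,p]\to(0,\infty)$ be continuous. Suppose that $s$-logSob holds with constant $4c(s)$ for each nonzero $s\in[q,p]$. Then $\|T_tf\|_q\ge\|f\|_p$ for all $f>0$ and all $t\ge\int_q^p\frac{c(s)}{1-s}\,ds$.
\end{lemma}

\begin{proof}
After multiplying $c$ by a constant which is at least $1$, we may assume that $t$ equals the integral. For $s\in[q,p]$ put
\[
\tau(s)=\int_s^p\frac{c(v)}{1-v}\,dv,\qquad h=h_s=T_{\tau(s)}f,\qquad N(s)=\log\|h_s\|_s.
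\]
Then $\partial_sh=\frac{c(s)}{1-s}Lh$. For $s\ne0$ we differentiate $N(s)=\frac1s\log\E h^s$ and apply $s$-logSob:
\begin{equation}\label{der}
N'(s)=\frac1{\E h^s}\left(\frac{\Ent(h^s)}{s^2}-\frac{c(s)}{s-1}\,\e(h^{s-1},h)\right)\le0.
\end{equation}
If $0\in[q,p]$, then $N$ is continuous at $0$, since $N(s)=\E\log h_s+O(s)$. So $N$ is non-increasing on $[q,p]$, and $N(q)\ge N(p)$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reverse}]
By Theorem~\ref{monotone}, $s$-logSob holds with constant $C$ for every $s<1$. Apply Lemma~\ref{flow} with $c\equiv C/4$.
\end{proof}

\section{Sharper bounds for simple semigroups}

This section does not use Lemma~\ref{level} or Theorem~\ref{monotone}.

\begin{lemma}\label{amgm}
If $L=\Id-\E$, then $s$-logSob holds with constant $4\kappa(s)$ for every nonzero $s<1$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(s)$. By homogeneity we may assume that $\E f=1$, so that $Lf=f-1$. For $x>0$ let
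\[
A(x)=\frac{x^s\log x^s-x^s+1}{s^2},\qquad B(x)=\frac{(x^{s-1}-1)(x-1)}{s-1}.
\]
The inequality $-m\log m\le1-m$, with $m=\E f^s$, gives $\Ent(f^s)/s^2\le\E A(f)$. Also $\e(f^{s-1},f)/(s-1)=\E B(f)$. It is therefore enough to show that $A\le\kappa B$.

Both functions vanish at $1$, and
\begin{align*}
x^{1-s}(\kappa B-A)'(x)&=\kappa\Big(\frac{x^{1-s}-1}{1-s}+1-\frac1x\Big)-\log x\\
&=\int_1^x\Big(\kappa\,(y^{1-s}+y^{-1})-1\Big)\frac{dy}y.
\end{align*}
The integrand is nonnegative, because the weighted inequality between arithmetic and geometric means gives
\begin{equation}\label{means}
\kappa\,(y^{1-s}+y^{-1})\ge\frac1{2-s}\,y^{1-s}+\frac{1-s}{2-s}\,y^{-1}\ge1.
\end{equation}
Hence $\kappa B-A$ attains its minimum at $x=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
By Lemma~\ref{flow}, it suffices to extend Lemma~\ref{amgm} to the generator $\sum_i(\Id-\E_i)$. This is the usual tensorization argument, which we recall. Let $\Ent_i$ denote entropy in the $i$-th coordinate. For $g>0$,
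\begin{equation}\label{sub}
\Ent(g)\le\sum_{i=1}^n\E\,\Ent_i(g).
\end{equation}
Indeed, put $g_0=g$, $g_i=\E_ig_{i-1}$ and $G_i=g_{i-1}/g_i$. Then $\Ent(g)=\sum_i\E(g\log G_i)$ and $\E_iG_i=1$. Since $\log x\le x-1$,
\[
\E_i(g\log G_i)-\Ent_i(g)=\E_i\Big(g\log\frac{G_i\,\E_ig}{g}\Big)\le\E_i(G_i\,\E_ig-g)=0,
\]
and \eqref{sub} follows. Now take $g=f^s$ in \eqref{sub} and apply Lemma~\ref{amgm} in each coordinate:
\[
\Ent(f^s)\le\frac{\kappa(s)s^2}{s-1}\sum_{i=1}^n\E\big(f^{s-1}(f-\E_if)\big)=\frac{\kappa(s)s^2}{s-1}\,\e(f^{s-1},f).\qedhere
\]
\end{proof}

\section{Observations}

\begin{remark}
The converse in \cite[Corollary~6.3]{MOS} also follows from the identity in \eqref{der}. Suppose that the conclusion of Theorem~\ref{reverse} holds for all $0<q<p<1$, and take $c\equiv C/4$. Then $N(s)\ge N(p)$ for $0<s<p$, so the left derivative of $N$ at $p$ is nonpositive. This is $p$-logSob with constant $C$. Letting $p\to1$ gives $1$-logSob, since $D_p(g)$ is continuous in $p$ by \eqref{cosh}.
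\end{remark}

\begin{remark}
The proof of Lemma~\ref{amgm} only requires $\kappa\,(y^{1-s}+y^{-1})\ge1$ for all $y>0$. With $\theta=1/(2-s)$, the inequality between the means also gives
\[
y^{1-s}+y^{-1}=\theta\,\frac{y^{1-s}}{\theta}+(1-\theta)\,\frac{y^{-1}}{1-\theta}\ge\frac1{\theta^\theta(1-\theta)^{1-\theta}}.
\]
So Theorem~\ref{simple} remains true with $\theta^\theta(1-\theta)^{1-\theta}$ in place of $\kappa(s)=\max(\theta,1-\theta)$, and this is strictly smaller for $s\ne0$. A different refinement, explicit when one exponent is $0$, is given in \cite[Remark~7.1]{MOS}; we do not claim to recover it.
\end{remark}

\end{document}
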